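# Longer confinement of concentrated vorticity near a stable point vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a planar Euler vortex of size $\varepsilon$ placed at a stationary point $x_0$ of a simply connected domain with Riemann map $T$. When $T'''(x_0)=0$, Donati and Iftimie proved that its support stays confined for times $\varepsilon^{-\alpha}$ with $\alpha<2/5$. Under weaker hypotheses on the data we reach $\varepsilon^{-1}$, and almost $\varepsilon^{-2}$ if also $T^{(4)}(x_0)=0$. We then drop the condition $T'''(x_0)=0$. At every stable point, an arbitrary profile of height $O(\varepsilon^{-2})$ stays confined for a time of order $|\log\varepsilon|^2$. Any algebraically small energy defect gives a power law, and a circular vortex stays confined almost up to time $\varepsilon^{-4}$. The $|\log\varepsilon|^2$ bound also holds for several separated vortices.

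## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a bounded, simply connected $C^{1,1}$ domain. Let
$$G(x,y)=\log|x-y|+g(x,y)$$
be $2\pi$ times the Dirichlet Green function of $\Delta$. The function $g$ is smooth, symmetric, and harmonic in each variable. We consider Yudovich solutions of
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u(x,t)=\int\nabla_x^\perp G(x,y)\,\omega(y,t)\,dy,$$
where $x^\perp=(-x_2,x_1)$. The factor $2\pi$ only rescales time. The vorticity is transported by an area-preserving flow, and the energy $\iint G\,\omega\,\omega$ is conserved [MP].

Let $T$ be a biholomorphism from $\Omega$ to the unit disk with $T(x_0)=0$. A point vortex at $x_0$ is stationary if and only if $T''(x_0)=0$. As in [DI], we call $x_0$ **stable** if
$$T''(x_0)=0,\qquad |T'''(x_0)|<2|T'(x_0)|^3 .$$
The initial data satisfy
$$0\le\omega_0\in L^\infty,\qquad \int\omega_0=1,\qquad \operatorname{supp}\omega_0\subset D(x_0,\varepsilon).\tag{H}$$
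The exit time is
$$\tau_{\varepsilon,\beta}=\sup\{t\ge 0:\ \operatorname{supp}\omega(s)\subset D(x_0,\varepsilon^\beta)\text{ for all }s\in[0,t]\}.$$

Let $\rho$ be a bounded, compactly supported probability density, and let $\rho^*$ be its symmetric decreasing rearrangement. The **energy defect** of $\rho$ is
$$\mathcal D(\rho)=\iint\log|x-y|\,\big(\rho(x)\rho(y)-\rho^*(x)\rho^*(y)\big)\,dx\,dy\ \ge 0 .$$
If $\rho$ is supported in a disk of radius $\varepsilon$, then
$$\mathcal D(\rho)\le\tfrac12\log\big(4\pi e\,\varepsilon^2\|\rho\|_\infty\big).\tag{1.1}$$
Indeed, the integral against $\rho\otimes\rho$ is at most $\log 2\varepsilon$. Also $\int\log|x-y|\rho^*(y)\,dy\ge\log r-\frac12$, where $\pi r^2\|\rho\|_\infty=1$.

### 1.2 Previous results

* Buttà and Marchioro [BM] proved confinement for times $c|\log\varepsilon|$ near general point-vortex motions in the plane, and a power law at the centre of a disk. Donati [D] showed that the logarithmic time can be optimal near unstable equilibria.

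* Donati and Iftimie [DI, Theorem 1.3] assume (H), $\|\omega_0\|_\infty\le\varepsilon^{-\nu}$, $\beta<1/2$ and $T''(x_0)=T'''(x_0)=0$. They prove $\tau_{\varepsilon,\beta}>\varepsilon^{-\alpha}$ for $\alpha<\min(\beta,2-4\beta)$. By monotonicity in $\beta$ this gives every $\alpha<\min(2/5,\,2-4\beta)$. They leave open the case of stable points with $T'''(x_0)\neq0$. To my knowledge, only logarithmic times were known there for general profiles.

* Meyer [M] treats several separated, nearly circular vortices, of height $O(\varepsilon^{-2})$ and defect $O(\varepsilon^\gamma)$ with $\gamma>2/3$. He confines their supports for times $\varepsilon^{-\min(3\gamma-2,\,\gamma/2,\,1)}$, up to logarithmic factors.

* Cao and Wang [CW] control the shape and position of a nearly radial vortex near a strict local minimum of the Robin function for all time. Their result concerns most of the mass and does not control the support.

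* For nonnegative vorticity in the whole plane, Cao, Fan and Wang [CFW] improved the $(t\log t)^{1/4}$ bound of [ISG] on the support radius to $t^{1/4}$. This corresponds to an exit time of at least $c\,\varepsilon^{-(2-4\beta)}$.

### 1.3 New results

Each theorem holds for $\varepsilon<\varepsilon_0$. The positive constants $c,C,\varepsilon_0$ depend only on the domain and on the fixed parameters in the statement. They do not depend on $\omega_0$.

**Theorem 1.** *Suppose $T''(x_0)=T'''(x_0)=0$ and $0<\beta<1/2$. Put*
$$\alpha=\min(1,\,2-4\beta),\qquad\text{or}\qquad\alpha=2-4\beta\ \text{ if also }T^{(4)}(x_0)=0 .$$
*For all data satisfying* (H) *we have $\tau_{\varepsilon,\beta}\ge c\,\varepsilon^{-\alpha}$, and*
$$\operatorname{supp}\omega(t)\subset D\big(x_0,\,C(\varepsilon^4+\varepsilon^2t)^{1/4}\big)\qquad\text{for }0\le t\le c\,\varepsilon^{-\alpha}.$$

Compared with [DI], the cap $2/5$ becomes $1$, the endpoint exponent is attained, and no quantitative bound on $\|\omega_0\|_\infty$ is needed. The second case matches the best known whole-plane bound. It includes every domain invariant under rotation by $2\pi/n$ about $x_0$ with $n\ge4$, because $T$ then commutes with that rotation.

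The next two theorems hold at every stable point.

**Theorem 2.** *Let $x_0$ be stable, $0<\beta<1/2$ and $0<\alpha<1-2\beta$. For all data satisfying* (H),
$$\tau_{\varepsilon,\beta}\ge\min\Big(\varepsilon^{-\alpha},\ \frac{c\,|\log\varepsilon|^2}{\mathcal D(\omega_0)}\Big),$$
*with the convention $1/0=\infty$. In particular:*

(a) *if $\|\omega_0\|_\infty\le M\varepsilon^{-2}$, then $\tau_{\varepsilon,\beta}\ge c_M|\log\varepsilon|^2$, whatever the shape of $\omega_0$;*

(b) *if $\mathcal D(\omega_0)\le\varepsilon^\gamma$ for some $\gamma>0$, then $\tau_{\varepsilon,\beta}\ge\varepsilon^{-\min(\alpha,\gamma)}$.*

**Theorem 3.** *Let $x_0$ be stable, $0<\beta<1$ and $M\ge1$. Assume* (H) *and $\|\omega_0\|_\infty\le M\varepsilon^{-2}$, and put*
$$\delta=\mathcal D(\omega_0)+\Big|\int(x-x_0)\,\omega_0\,dx\Big|^2+\varepsilon^4 .$$
*If $\delta\le c\,\varepsilon^{2\beta}$, then*
$$\tau_{\varepsilon,\beta}\ge c\min\big(\varepsilon^{4\beta-2}\delta^{-1/2},\ \varepsilon^{2\beta}\delta^{-1}\big).$$
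*In particular, $\tau_{\varepsilon,\beta}\ge c\,\varepsilon^{-4(1-\beta)}$ if $\omega_0$ is radial and nonincreasing about $x_0$.*

Theorem 2 follows from a result for $N$ vortices, in which we also allow $\Omega=\mathbb R^2$, with $g=0$. Fix nonzero intensities $a_1,\dots,a_N$. Let $\mathcal O\subset\Omega^N$ be the set of configurations of distinct points. Put $G_{ii}=g$, and $G_{ij}=G$ for $i\ne j$. The point-vortex Hamiltonian and vector field are
$$W(B)=\tfrac12\sum_{i,j}a_ia_jG_{ij}(B_i,B_j),\qquad X_i(B)=a_i^{-1}\nabla^\perp_{B_i}W(B).$$
Let $\omega=\sum_ia_i\rho_i$, where the $\rho_i$ are bounded probability densities transported by the flow. Assume that each $\rho_i(0)$ is supported in a disk of radius $\varepsilon$. Put
$$B_i(t)=\int x\,\rho_i(x,t)\,dx,\qquad \mathcal D(t)=\sum_ia_i^2\,\mathcal D(\rho_i(t)).$$

**Theorem 4.** *Let $\mathcal C\subset\mathcal O$ be compact, $0<\beta<1/2$ and $0<\alpha<1-2\beta$. Suppose $B(t)\in\mathcal C$ on $[0,t_1]$, where*
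$$t_1\le\min\big(\varepsilon^{-\alpha},\ c\,|\log\varepsilon|^2/\mathcal D(0)\big).$$
*Then on $[0,t_1]$ we have $\operatorname{supp}\rho_i(t)\subset D(B_i(t),\varepsilon^\beta/2)$ for all $i$, and*
$$|\dot B-X(B)|+|W(B(t))-W(B(0))|\le C\varepsilon^{1+2\beta}.$$

For positive vortices in the plane, the separation hypothesis is needed only initially. Indeed, conservation of $\int|x|^2\omega$ bounds the $|B_i|$, and the bound on $W$ then keeps the centres apart.

We do not obtain a power law for arbitrary profiles when $T'''(x_0)\ne0$, and we do not claim that our exponents are optimal.

### 1.4 Method and credit

The classical argument bounds the derivative of the moment of inertia $I$ by a multiple of $I$. Our main new estimate is Proposition 7. It gives a corrected moment of inertia whose derivative is bounded, to leading order, by the *square of the first absolute moment*. It also gives a corrected point-vortex Hamiltonian with the same property. Energy conservation makes this square much smaller than $I$ when $I\gg\varepsilon^2$.

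The correction comes from an adiabatic invariant of arbitrary order. Its first approximation is Meyer's adapted distance [M], and its construction uses the classical invariance of enclosed area [AKN]. Section 5 adapts the high-moment method of [ISG], in the convolution form of [CFW]. The rearrangement estimates in Sections 7 and 8 are variants of estimates of Yan and Yao [YY] and Meyer [M]. We prove the versions we use.

## 2. Motion relative to the centres

We work in the setting of Theorem 4, with a fixed $\beta\in(0,1)$ and with $\varepsilon$ small. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$.

Let $d\mu_i=\rho_i(B_i+z,t)\,dz$, so that $\int z\,d\mu_i=0$. Define
$$R=\max_i\max_{z\in\operatorname{supp}\mu_i}|z|,\qquad I=\sum_i\int|z|^2d\mu_i,\qquad A=\sum_i\int|z|\,d\mu_i .$$
The function $R$ is continuous and $R(0)\le2\varepsilon$. We call $[0,t_1]$ **admissible** if $B(t)\in\mathcal C$ and $R(t)\le2\varepsilon^\beta$ on it. All estimates on the solution are made on admissible intervals, with constants independent of $t_1$.

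We use reference measures $\mu_i^\circ$, chosen in one of two ways: either all $\mu_i^\circ=0$, or all $\mu_i^\circ=\rho_i^*\,dz$. In both cases they are radial, independent of time, and supported in $\overline D(0,\varepsilon)$. Set
$$\sigma_i=\mu_i-\mu_i^\circ,\qquad Q=\sum_i\int|z|^2\,d|\sigma_i| .$$
With the first choice $Q=I$. The second choice is needed only for Theorem 3.

Let $f$ be harmonic near $\overline D(0,2\varepsilon^\beta)$, and put $\Pi f=f-f(0)-z\cdot\nabla f(0)$. The mean value property gives $\int\Pi f\,d\mu_i^\circ=0$. Hence
$$\Big|\int f\,d\mu_i-f(0)\Big|=\Big|\int\Pi f\,d\sigma_i\Big|\le\|D^2f\|_\infty\,Q .\tag{2.1}$$

Define
$$H_i(z,B)=\frac1{a_i}\sum_ja_j\big[G_{ij}(B_i+z,B_j)-G_{ij}(B_i,B_j)-z\cdot\nabla_1G_{ij}(B_i,B_j)\big].$$
This function is smooth near $\{0\}\times\mathcal O$, harmonic in $z$, and $O(|z|^2)$. Let $H_{i,m}$ be its homogeneous Taylor part of degree $m$ in $z$.

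Let $K(z)=z^\perp/|z|^2=\mathrm i/\bar z$, and put
$$K_2(z,w)=K(z-w)-K(z)-\frac{\mathrm i\,\bar w}{\bar z^2}=\frac{\mathrm i\,\bar w^2}{\bar z^2(\bar z-\bar w)}.\tag{2.2}$$
The velocity at $B_i+z$ is
$$a_i\int K(z-w)\,d\mu_i(w)+\sum_ja_j\int\nabla_1^\perp G_{ij}(B_i+z,B_j+w)\,d\mu_j(w).$$
Apply (2.1) in $w$ to the second term and to its $z$-derivative. This shows that the second term equals $X_i+a_i\nabla_z^\perp H_i$, up to an error of $C^1$ norm $O(Q)$.

Now integrate the velocity against $\mu_i$. The first term contributes zero by antisymmetry, and $\int\nabla_z H_i\,d\mu_i=O(Q)$ by (2.1). Therefore
$$|\dot B-X(B)|\lesssim Q .\tag{2.3}$$
Since $\int w\,d\mu_i=0$, a particle of the $i$-th vortex located at $B_i+z$, with $z\neq0$, satisfies
$$\dot z=a_i\nabla_z^\perp\big(\log|z|+H_i\big)+a_i\int K_2(z,w)\,d\mu_i(w)+E_i(z,t),\qquad |E_i|+|\nabla_zE_i|\lesssim Q .$$

Introduce the operators
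$$\mathcal X=X(B)\cdot\nabla_B,\qquad \mathcal L_i=a_i\nabla_z^\perp(\log|z|+H_i)\cdot\nabla_z+\mathcal X .$$
In polar coordinates,
$$\mathcal L_i=a_i|z|^{-2}\partial_\theta+a_i\nabla_z^\perp H_i\cdot\nabla_z+\mathcal X .$$
Let $F(z,B)$ be $C^2$ with $\nabla_zF(0,B)=0$, and put $\Theta_F(z,w)=\nabla_zF(z,B)\cdot K_2(z,w)$. Differentiating along trajectories gives
$$\frac d{dt}\int F\,d\mu_i=\int\mathcal L_iF\,d\mu_i+a_i\iint\Theta_F\,d\mu_i\,d\mu_i+\int\big[E_i\cdot\nabla_zF+(\dot B-X)\cdot\nabla_BF\big]d\mu_i .\tag{2.4}$$
The integrals converge absolutely, because $|\Theta_F|\le C_F|w|^2/(|z||z-w|)$ and the densities are bounded.

Finally, at a fixed time, define the regular part of the energy as a function of the centres:
$$U(B')=\tfrac12\sum_{i,j}a_ia_j\iint G_{ij}(B'_i+z,B'_j+w)\,d\mu_i(z)\,d\mu_j(w).$$
The symmetry of $G$ gives
$$a_i\dot B_i=\nabla^\perp_{B_i}U(B).\tag{2.5}$$
Applying (2.1) in each variable gives $U(B)=W(B)+O(Q)$. Energy conservation says that $\frac12\mathcal D(t)+U(B(t))$ is constant. Thus
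$$\tfrac12\mathcal D(t)+W(B(t))\le\tfrac12\mathcal D(0)+W(B(0))+C\big(Q(0)+Q(t)\big).\tag{2.6}$$

## 3. An adiabatic invariant

For $m=2,3$, put
$$\kappa_m(B)=\sum_i\max_{|z|=1}\big(|H_{i,m}|+|\mathcal XH_{i,m}|\big).$$

**Lemma 5.** *For each integer $q\ge5$ and each $i$ there is a real polynomial $S_i(z,B)$ in $(z_1,z_2)$, with coefficients smooth on $\mathcal O$ and no terms of degree less than $4$, such that*
$$\mathcal L_i\big(\log|z|+H_i-S_i\big)=\mathcal XH_i-\mathcal L_iS_i=O(|z|^q)$$
*uniformly for $B\in\mathcal C$. On $\mathcal C$, the coefficients of $S_i$ of degree $4$ are $O(\kappa_2)$, and those of degree $5$ are $O(\kappa_3)$.*

*Proof.* Drop the index $i$, and put $\Psi=\log|z|+H-S$. The identity $\mathcal L\Psi=\mathcal XH-\mathcal LS$ holds for every $S$. We construct $S$ inductively, starting from $S=0$. It will always be divisible by $|z|^2$, so $\mathcal L\Psi$ is smooth at $z=0$.

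Suppose that $\mathcal L\Psi=f_m+O(|z|^{m+1})$, where $f_m$ is a homogeneous polynomial of degree $m\ge2$. Write $\langle\cdot\rangle$ for the mean over the unit circle. We show how to remove $f_m$.

*Case 1: $\langle f_m\rangle=0$ for all $B$.* The operator $\partial_\theta$ multiplies $z^j\bar z^{m-j}$ by $\mathrm i(2j-m)$. So there is a unique real homogeneous polynomial $h_m$ of degree $m$ with $\langle h_m\rangle=0$ and $a\,\partial_\theta h_m=f_m$. Then
$$\mathcal L(|z|^2h_m)=f_m+O(|z|^{m+2}),$$
and we replace $S$ by $S+|z|^2h_m$. This case covers every odd $m$. It also covers $m=2$, since $f_2=\mathcal XH_2$ is harmonic.

*Case 2: $m\ge4$ is even.* By the implicit function theorem, the equation
$$\varrho\,\exp\big((H-S)(\varrho e^{\mathrm i\theta},B)\big)=s$$
has a smooth solution $\varrho(s,\theta,B)=s+O(s^3)$ near $s=0$. For $s>0$, the curve $r=\varrho$ is the level curve $\Psi=\log s$. It encloses the area
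$$\mathcal A(s,B)=\tfrac12\int_0^{2\pi}\varrho^2\,d\theta .$$
Let $\pi c_m(B)$ be the Taylor coefficient of $s^{m+2}$ in $\mathcal A$. It is smooth in $B$.

Differentiating $\Psi=\log s$ gives $\mathcal X\varrho=-\mathcal X\Psi/\partial_r\Psi$. The field $v=a\nabla_z^\perp(\log|z|+H)$ has zero flux through the closed curve, which means
$$\int_0^{2\pi}\varrho\,\frac{v\cdot\nabla_z\Psi}{\partial_r\Psi}\,d\theta=0 .$$
Since $\partial_r\Psi=1/\varrho+O(\varrho)$, we obtain
$$\mathcal X\mathcal A=-\int_0^{2\pi}\varrho\,\frac{\mathcal L\Psi}{\partial_r\Psi}\,d\theta=-2\pi\langle f_m\rangle s^{m+2}+O(s^{m+3}).$$
Hence $\mathcal Xc_m=-2\langle f_m\rangle$. Replace $S$ by $S-\frac12c_m|z|^m$. This adds to $\mathcal L\Psi$ the function
$$-\langle f_m\rangle|z|^m+\tfrac a2\,c_m\nabla_z^\perp H\cdot\nabla_z|z|^m .$$
The last term is $O(|z|^m)$ and has zero mean on every circle centred at $0$. So we are reduced to Case 1.

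Carrying out the steps $m=2,\dots,q-1$ gives $S$. Its parts of degree $4$ and $5$ are
$$|z|^2h_2-\tfrac12c_4|z|^4\qquad\text{and}\qquad|z|^2h_3,$$
where $a\,\partial_\theta h_m=\mathcal XH_m$ for $m=2,3$.

It remains to bound $c_4$. At the start of step $4$, write $H-S=\sum_{j=2}^4u_j(\theta)r^j+O(r^5)$. On the unit circle $u_2=H_2$ and $u_4=H_4-h_2$, so $\langle u_4\rangle=0$. Expanding $\varrho^2=s^2e^{-2(H-S)}$ gives
$$\varrho^2=s^2\big(1-2u_2s^2-2u_3s^3+(6u_2^2-2u_4)s^4+O(s^5)\big).$$
Thus $c_4=6\langle H_2^2\rangle$, which is $O(\kappa_2)$ on $\mathcal C$. ∎

Fix an integer $q\ge4/\beta$, and define
$$P_i=|z|^2e^{2(H_i-S_i)}=|z|^2+2|z|^2H_{i,2}+2|z|^2H_{i,3}+O(|z|^6).\tag{3.1}$$
For $|z|\le2\varepsilon^\beta$ and $B\in\mathcal C$ we have
$$\tfrac12|z|^2\le P_i\le2|z|^2,\qquad|\nabla_zP_i|\lesssim|z|,\qquad|D_z^2P_i|\lesssim1,\qquad|\nabla_BP_i|\lesssim|z|^4 .\tag{3.2}$$
On the same set, Lemma 5 gives
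$$|\mathcal L_iP_i|+|\mathcal L_iS_i-\mathcal XH_i|\lesssim\varepsilon^4 .\tag{3.3}$$

## 4. Two almost conserved quantities

**Lemma 6.** *Let $m\in\{0,2,3,4\}$. Suppose that $\nabla F(0)=0$ and $|D^2F(z)|\le|z|^m$ on a disk centred at $0$. For distinct $z,w$ in this disk with $0<|w|\le|z|$,*
$$|\Theta_F(z,w)+\Theta_F(w,z)|\lesssim|z|^{m-2}|w|^2+|z|\,|w|^{m-1}.$$

*Proof.* We have $|\nabla F(z)|\le|z|^{m+1}$.

If $|w|\le|z|/2$, then $|z-w|\ge|z|/2$. The last expression in (2.2) bounds the two terms by $2|z|^{m-2}|w|^2$ and $2|z||w|^{m-1}$ respectively.

If $|w|\ge|z|/2$, the first expression in (2.2) shows that the sum equals
$$(\nabla F(z)-\nabla F(w))\cdot K(z-w)+O(|z|^m).$$
This is $O(|z|^m)$ by the mean value theorem. ∎

For $m=2,3,4$, the bound is at most a constant times $|z||w|$, $|z||w|^2$, $|z|^2|w|^2$ respectively. Symmetrizing the double integral, we get
$$\Big|\iint\Theta_F\,d\mu_i\,d\mu_i\Big|\lesssim\begin{cases}A^2,&m=2,\\ AI,&m=3,\\ I^2,&m=4.\end{cases}\tag{4.1}$$

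Define
$$J=\sum_i\int P_i\,d\mu_i,\qquad\widetilde W=W(B)+\sum_ia_i^2\int S_i\,d\mu_i .$$
Then
$$\tfrac12I\le J\le2I,\qquad|\widetilde W-W(B)|\lesssim R^2I .\tag{4.2}$$

**Proposition 7.** *On an admissible interval,*
$$|J'|+|\widetilde W'|\lesssim\kappa_2(B)A^2+\kappa_3(B)AI+I^2+\varepsilon^4 .$$

*Proof.* Take $\mu_i^\circ=0$, so that $Q=I$. Call the right-hand side $Z$. We apply (2.4) to $P_i$ and to $S_i$.

*The double integrals.* For $F=|z|^2$ the double integral vanishes. Indeed, the last term in the first expression of (2.2) integrates to zero in $w$. Also $z\cdot K(z)=0$, and $z\cdot K(z-w)$ is antisymmetric in $(z,w)$.

By Lemma 5 and (3.1), each of $P_i-|z|^2$ and $S_i$ is the sum of a quartic polynomial, a quintic polynomial, and a smooth remainder vanishing to order six. The Hessians of these three terms are $O(\kappa_2|z|^2)$, $O(\kappa_3|z|^3)$ and $O(|z|^4)$. By (4.1), their double integrals are $O(Z)$.

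*The last integral in (2.4).* We have
$$E_i\cdot\nabla_zP_i=2E_i(0,t)\cdot z+O(I|z|^2),$$
and the linear term integrates to zero. By (2.3), all the other integrands, for $P_i$ and for $S_i$, are $O(I|z|^2)$. So these integrals are $O(I^2)$.

Together with (3.3), this proves
$$J'=O(Z),\qquad\frac d{dt}\int S_i\,d\mu_i=\int\mathcal XH_i\,d\mu_i+O(Z).\tag{4.3}$$

*The derivative of $W$.* Since the first moments vanish, every smooth $f(z,w)$ satisfies
$$\iint f\,d\mu_i\,d\mu_j=f(0,0)+\int\Pi_zf(z,0)\,d\mu_i+\int\Pi_wf(0,w)\,d\mu_j+\iint\Pi_z\Pi_wf\,d\mu_i\,d\mu_j .$$
Here $|\Pi_z\Pi_wf|\lesssim\|f\|_{C^4}|z|^2|w|^2$. Apply this to the integrands of $U$ and to their derivatives in $B'$. We get
$$U=W+\sum_ia_i^2\int H_i\,d\mu_i+O(I^2),$$
with the error measured in $C^1$ as a function of $B'$ near $B$. Using (2.5) and $\mathcal XW=0$,
$$\frac d{dt}W(B)=\sum_ia_i^{-1}\nabla_{B_i}W\cdot\nabla^\perp_{B_i}U=-\mathcal XU=-\sum_ia_i^2\int\mathcal XH_i\,d\mu_i+O(I^2).$$
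The main term cancels against (4.3), so $\widetilde W'=O(Z)$. ∎

## 5. Control of the support

**Proposition 8.** *Let $[0,t_1]$ be admissible. For either choice of reference measures, let $\Lambda\ge\varepsilon^4$ satisfy $Q\le\Lambda$ on $[0,t_1]$. Then*
$$R(t)^4\lesssim\varepsilon^4+\Lambda t\qquad(0\le t\le t_1).$$

*Proof.* Fix $i$ and drop it from the notation. No constant in this proof depends on $n$.

Let $p=(P-8\varepsilon^2)_+$. By (3.2), $p$ vanishes for $|z|\le2\varepsilon$, and so on the supports of $\mu^\circ$ and $\mu(0)$. For $n\ge1$ and $j\ge0$ set
$$m_n=\int p^n\,d\mu=\int p^n\,d|\sigma|,\qquad \ell_j=\int|z|^2p^j\,d|\sigma|,$$
with the convention $p^0=1$. By (3.2),
$$m_n(0)=0,\qquad\ell_0\le\Lambda,\qquad m_1\le2\Lambda,\qquad\ell_j\le2m_{j+1}+16\varepsilon^2m_j\quad(j\ge1).\tag{5.1}$$

*Step 1: a differential inequality.* Let $n\ge3$, and apply (2.4) to $F=p^n$. By (2.3), (3.2) and (3.3), the two single integrals are $O(n\Lambda m_{n-1})$. Since $p\le1$, they are $O(n\Lambda m_{n-2})$.

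For $|z|>2\varepsilon$, the function $K_2(z,\cdot)$ is harmonic near $\overline D(0,\varepsilon)$ and vanishes at $0$. It therefore integrates to zero against $\mu^\circ$. Hence
$$\iint\Theta_{p^n}\,d\mu\,d\mu=\frac n2\iint\mathcal K\,d\sigma\,d\sigma,\qquad\mathcal K=p(z)^{n-1}\Theta_P(z,w)+p(w)^{n-1}\Theta_P(w,z).$$
To estimate the symmetric kernel $\mathcal K$, assume $P(w)\le P(z)$. Then $p(w)\le p(z)$ and $|w|\le2|z|$. Write
$$\mathcal K=\big(p(z)^{n-1}-p(w)^{n-1}\big)\Theta_P(z,w)+p(w)^{n-1}\big(\Theta_P(z,w)+\Theta_P(w,z)\big).$$

We have $p(z)-p(w)\lesssim|z||z-w|$ and $|\Theta_P(z,w)|\lesssim|w|^2/(|z||z-w|)$. So the first term is bounded by a constant times
$$|w|^2\sum_{j=0}^{n-2}p(z)^{n-2-j}p(w)^j\le2|w|^2\sum_{j=0}^{n-3}p(z)^{n-2-j}p(w)^j .$$
By Lemma 6 with $m=0$, the second term is bounded by a constant times
$$p(w)^{n-1}\frac{|z|}{|w|}\le4\,p(w)^{n-2}|z|^2 .$$
Integrating against $|\sigma|\otimes|\sigma|$, we obtain
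$$m_n'\lesssim n\Big(\Lambda m_{n-2}+\sum_{j=1}^{n-3}m_{n-2-j}\,\ell_j\Big),\qquad n\ge3.\tag{5.2}$$

*Step 2: induction.* Put $r(t)=(\varepsilon^4+C_1\Lambda t)^{1/2}$. We claim that, for a suitable $C_1$,
$$m_n\le\frac{4\Lambda\,r^{n-1}}{n^2}\qquad\text{for all }n\ge1 .\tag{5.3}$$
The case $n=1$ follows from (5.1).

Let $n\ge3$, and assume (5.3) for all indices up to $n-2$. Since $\varepsilon^2\le r$, (5.1) gives $\ell_j\lesssim\Lambda r^j/(j+1)^2$ for $j\le n-3$. Then (5.2) yields
$$m_n'\le Cn\Lambda^2r^{n-3}\sum_{j=0}^{n-3}\frac1{(n-2-j)^2(j+1)^2}\le\frac{C_2\Lambda^2r^{n-3}}{n},$$
where $C_2$ does not depend on $C_1$. The derivative of the right-hand side of (5.3) is $2C_1(n-1)\Lambda^2r^{n-3}/n^2$. So $C_1=C_2$ gives (5.3) at index $n$.

This first gives the case $n=3$, which uses only $m_1$. The Cauchy–Schwarz inequality then gives $m_2\le(m_1m_3)^{1/2}\le\Lambda r$, which is the case $n=2$. The cases $n=4,5,\dots$ follow in order.

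Take $n$-th roots in (5.3) and let $n\to\infty$. We find $p\le r$ on $\operatorname{supp}\mu$. Thus $|z|^2\le2r+16\varepsilon^2$ there, which proves the proposition. ∎

## 6. Proof of Theorem 1

In Theorems 1–3 we take $N=1$, $a_1=1$ and $x_0=0$, and we let $\mathcal C$ be a small closed disk around $0$. Write $\tau=\tau_{\varepsilon,\beta}$. Every bounded interval $[0,t_1]$ with $t_1\le\tau$ is admissible. By continuity,
$$|B(\tau)|+R(\tau)\ge\varepsilon^\beta\qquad\text{if }\tau<\infty .\tag{6.1}$$

Conformal invariance of the Green function gives
$$g(x,y)=\log\Big|\frac{T(x)-T(y)}{x-y}\Big|-\log\big|1-T(x)\overline{T(y)}\big| .$$
Put $\lambda=T'(0)$. When $T''(0)=0$, it follows that
$$2W(B)=\log|\lambda|+|\lambda|^2|B|^2+\operatorname{Re}\frac{T'''(0)B^2}{2\lambda}+O(|B|^3).$$
So at a stable point
$$W(B)-W(0)\approx|B|^2\qquad\text{on }\mathcal C.\tag{6.2}$$

Now assume the hypotheses of Theorem 1. Let $k=3$ in the first case and $k=4$ in the second, so that $\alpha=\min(k-2,\,2-4\beta)$. Then $T(x)=\lambda x+O(|x|^{k+1})$, and the smooth function $g$ satisfies
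$$g(x,y)=\log|\lambda|+|\lambda|^2\,x\cdot y+O\big((|x|+|y|)^k\big).$$
For $m=2,3$, the coefficients of $H_m$ are multiples of the $m$-th derivatives of $g$ in $x$ at $(B,B)$. They are therefore $O(|B|^{k-m})$. Since $X(0)=0$, the operator $\mathcal X$ does not lower the order of vanishing at $B=0$. Hence
$$\kappa_2\lesssim|B|^{k-2},\qquad\kappa_3\lesssim|B|^{k-3}.$$

Put $Y=\varepsilon^2+J+\widetilde W-W(0)$. By (4.2) and (6.2),
$$Y\approx\varepsilon^2+I+|B|^2,\qquad Y(0)\approx\varepsilon^2 .$$
Since $A^2\le I$, Proposition 7 gives $Y'\lesssim Y^{k/2}$. Therefore $Y\le2Y(0)$ for $t\le\min(\tau,c\,\varepsilon^{2-k})$.

Proposition 8, with $\mu^\circ=0$ and $\Lambda=C\varepsilon^2$, gives for these times
$$|B(t)|+R(t)\le C(\varepsilon^4+\varepsilon^2t)^{1/4}.$$
If also $t\le c\,\varepsilon^{4\beta-2}$ with $c$ small, the right-hand side is less than $\varepsilon^\beta$. By (6.1), $\tau\ge c\,\varepsilon^{-\alpha}$, and the support bound follows. ∎

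## 7. Proofs of Theorems 4 and 2

We use the Riesz rearrangement inequality [LL, Theorem 3.7] in the following form. Let $\varphi$ be nondecreasing on $(0,\infty)$, with at most a logarithmic singularity at $0$. Then every bounded, compactly supported $\rho\ge0$ satisfies
$$\iint\varphi(|x-y|)\rho(x)\rho(y)\ge\iint\varphi(|x-y|)\rho^*(x)\rho^*(y).\tag{7.1}$$
If $\rho$ is a probability density with $\operatorname{supp}\rho^*\subset\overline D(0,\varepsilon)$, the choice $\varphi(s)=\log\min(s,2\varepsilon)$ gives
$$\iint\log_+\frac{|x-y|}{2\varepsilon}\,\rho(x)\rho(y)\le\mathcal D(\rho).\tag{7.2}$$

**Proof of Theorem 4.** Take $\mu_i^\circ=0$, and set
$$L=|\log\varepsilon|,\qquad\eta=1-2\beta-\alpha\in(0,1),\qquad d=\mathcal D(0)+\varepsilon^\alpha .$$
The hypothesis on $t_1$ gives $d\,t_1\le cL^2+1$. Define $Y$ and $y\ge1$ by
$$Y(t)=e\,\varepsilon^{2-\alpha}+\int_0^t\big(|J'|+|\widetilde W'|\big)\,ds=\varepsilon^{2-\alpha}e^{y(t)} .$$
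Let $[0,t_2]$ be the largest initial subinterval of $[0,t_1]$ on which
$$R\le2\varepsilon^\beta\qquad\text{and}\qquad y\le\eta L .\tag{7.3}$$
The second condition is equivalent to $Y\le\varepsilon^{1+2\beta}$. We work on $[0,t_2]$.

By (4.2) and $I(0)\lesssim\varepsilon^2$,
$$I+|W(B(t))-W(B(0))|\lesssim Y .\tag{7.4}$$
Then (2.6) gives $\mathcal D(t)\le\mathcal D(0)+CY\le d$ for small $\varepsilon$.

We now estimate $A$. By (7.2), the set $\{|z-w|>2\varepsilon e^{y/4}\}$ has $\mu_i\otimes\mu_i$-measure $O(d/y)$. Since $\mu_i$ has mean zero,
$$\int|z|\,d\mu_i\le\iint|z-w|\,d\mu_i\,d\mu_i,\qquad\iint|z-w|^2\,d\mu_i\,d\mu_i\le2I .$$
Split the first double integral at $|z-w|=2\varepsilon e^{y/4}$, and use Cauchy–Schwarz on the far part. This gives
$$A^2\lesssim\varepsilon^2e^{y/2}+\frac{d}{y}\,I=\varepsilon^\alpha e^{-y/2}\,Y+\frac dy\,I\lesssim\frac dy\,Y .$$
Moreover $I^2+\varepsilon^4\lesssim Y^2\le\varepsilon Y\le(d/y)Y$, because $\varepsilon L\le\varepsilon^\alpha$.

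The functions $\kappa_m$ are bounded on $\mathcal C$, and $AI\le A^2+I^2$. So Proposition 7 gives $Y'\lesssim(d/y)Y$, that is, $(y^2)'\lesssim d$. Hence
$$y^2\le1+C(cL^2+1)\le\tfrac14\eta^2L^2,$$
provided that first $c$ and then $\varepsilon$ are chosen small.

Next, Proposition 8 with $\Lambda=C\varepsilon^{1+2\beta}$ gives
$$R^4\lesssim\varepsilon^4+\varepsilon^{1+2\beta-\alpha}\lesssim\varepsilon^{4\beta+\eta}.$$
Thus $R<\varepsilon^\beta/2$ for small $\varepsilon$. Both inequalities in (7.3) are strict on $[0,t_2]$, so $t_2=t_1$. The remaining assertions follow from (2.3) and (7.4). ∎

**Proof of Theorem 2.** Suppose that $\tau$ is smaller than the stated bound. Apply Theorem 4 with $t_1=\tau$. It gives $R(\tau)\le\varepsilon^\beta/2$. Together with (6.2), it also gives $|B(\tau)|^2\lesssim\varepsilon^2+\varepsilon^{1+2\beta}$. This contradicts (6.1) for small $\varepsilon$.

Part (a) follows from (1.1), and part (b) is immediate. ∎

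## 8. Proof of Theorem 3

**Lemma 9.** *Let $\rho\le M\varepsilon^{-2}$ be a probability density with mean zero. Suppose $\operatorname{supp}\rho^*\subset\overline D(0,\varepsilon)$ and $\operatorname{supp}\rho\subset\overline D(0,R)$, where $R\ge\varepsilon$. Then, with $\mathcal D=\mathcal D(\rho)$,*
$$\int|x|^2|\rho-\rho^*|\,dx\le C_M\big(\varepsilon^2\sqrt{\mathcal D}+R^2\mathcal D\big).$$

*Proof.* By scaling we may take $\varepsilon=1$. The left-hand side is at most $2R^2$, so we may assume $\mathcal D\le1/6$.

*The core.* By (7.2), $\iint_{|x-y|>3}\rho(x)\rho(y)\le3\mathcal D$. So there is a closed disk $V$ of radius $3$ with
$$\vartheta:=\int_{V^c}\rho\le3\mathcal D\le\tfrac12 .$$
Let $b\in V$ be the barycentre of $\rho\mathbf 1_V$. Since $\rho$ has mean zero, $|b|\le2\vartheta R\le6\mathcal DR$.

Put $I^*=\int|x|^2\rho^*\le1$. The function $\log s-\frac1{72}\min(s^2,36)$ is nondecreasing, so (7.1) gives
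$$2(1-\vartheta)\int_V|x-b|^2\rho\le\iint\min(|x-y|^2,36)\,\rho(x)\rho(y)\le2I^*+72\mathcal D .$$
With $\phi(x)=\min(|x|^2,2)$ and $\tilde\rho=\rho(\cdot+b)$, it follows that
$$\int\phi\,(\tilde\rho-\rho^*)\lesssim\mathcal D .\tag{8.1}$$

*The $L^1$ distance.* For $0<h<M$ let $V_h=\{\tilde\rho>h\}$. Its rearrangement $V_h^*$ is a centred disk of radius at most $1$. Put $v_h=|V_h\setminus V_h^*|=|V_h^*\setminus V_h|$.

Compare these two sets with the annuli of area $v_h$ just outside and just inside $V_h^*$. Both annuli lie in $\{|x|^2\le2\}$, and $\phi$ is radially nondecreasing. Therefore
$$\int_{V_h}\phi-\int_{V_h^*}\phi\ge\frac{v_h^2}{\pi}.$$
Integrating in $h$ and using (8.1), we get $\int_0^Mv_h^2\,dh\lesssim\mathcal D$. Hence
$$\|\tilde\rho-\rho^*\|_1=2\int_0^Mv_h\,dh\lesssim\sqrt{M\mathcal D}.$$
A disk of radius at most $1$ and its translate by $b$ have symmetric difference of area at most $4|b|$. So $\|\rho^*(\cdot-b)-\rho^*\|_1\le4M|b|$, and
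$$\|\rho-\rho^*\|_1\le C_M\big(\sqrt{\mathcal D}+\mathcal DR\big).$$

*Conclusion.* On $V\cup\overline D(0,1)$ we have $|x|^2\le72+2|b|^2$. Outside this set, $\rho^*$ vanishes and $\rho$ has mass at most $\vartheta$. Thus
$$\int|x|^2|\rho-\rho^*|\le72\|\rho-\rho^*\|_1+4|b|^2+\vartheta R^2\le C_M\big(\sqrt{\mathcal D}+\mathcal DR^2\big).\qquad∎$$

**Proof of Theorem 3.** Take $\mu^\circ=\omega_0^*\,dz$. For finite $t\le\tau$, put $\bar R(t)=\varepsilon+\max_{[0,t]}R$, which is at most $3\varepsilon^\beta$. Lemma 9 gives
$$Q(t)\lesssim\varepsilon^2\sqrt{\mathcal D(t)}+\bar R(t)^2\,\mathcal D(t).\tag{8.2}$$
For small $\varepsilon$, Young's inequality bounds the term $CQ(t)$ in (2.6) by $\frac14\mathcal D(t)+C'\varepsilon^4$. The same holds at time $0$. Hence (2.6) and (6.2) yield
$$\mathcal D(t)+|B(t)|^2\lesssim\delta .$$

By (8.2), we may apply Proposition 8 on $[0,t]$ with $\Lambda=C(\varepsilon^2\sqrt\delta+\delta\bar R(t)^2)$. This is at least $\varepsilon^4$, because $\delta\ge\varepsilon^4$. We obtain
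$$\bar R(t)^4\lesssim\varepsilon^4+\varepsilon^2\sqrt\delta\,t+\delta t\,\bar R(t)^2 .$$
Absorbing the last term by Young's inequality gives
$$|B(t)|+R(t)\lesssim\sqrt\delta+\varepsilon+\big(\varepsilon^2\sqrt\delta\,t\big)^{1/4}+(\delta t)^{1/2}.$$

Suppose that $\delta\le c\,\varepsilon^{2\beta}$ and $t\le c\min(\varepsilon^{4\beta-2}\delta^{-1/2},\varepsilon^{2\beta}\delta^{-1})$. For $c$ and $\varepsilon$ small, the last estimate gives $|B(t)|+R(t)<\varepsilon^\beta$. The lower bound on $\tau$ follows from (6.1).

If $\omega_0$ is radial and nonincreasing about $x_0$, then $\delta=\varepsilon^4$, and the bound becomes $\tau\ge c\,\varepsilon^{4\beta-4}$. ∎
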